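\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
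\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}

\title[Kodaira Vanishing without Diagonalisability]{Kodaira Vanishing without Diagonalisability for Noncommutative K\"ahler Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The noncommutative Kodaira vanishing theorem of \'O Buachalla, \v{S}\v{t}ov\'i\v{c}ek and van Roosmalen assumes that the twisted Dirac operator is diagonalisable. We prove an $L^2$-vanishing theorem, with a sharp estimate, which implies theirs, needs only essential self-adjointness, and extends to Nakano positive bundles. Essential self-adjointness is shown to hold for all bundles over large classes of spaces, including non-covariant bundles over quantum homogeneous spaces. Over smooth algebras the uncompleted cohomology vanishes as well. We also determine what survives with no analytic hypothesis: uncompleted vanishing fails in every bidegree, while $L^2$-vanishing holds precisely in top anti-holomorphic degree.
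\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The analytic proof of Kodaira's vanishing theorem has two parts. A curvature identity shows that a positive line bundle has no harmonic forms above the middle degree, and elliptic theory shows that harmonic forms compute cohomology. The first part is algebraic. \'O Buachalla, \v{S}\v{t}ov\'i\v{c}ek and van Roosmalen \cite{OSV} extended it to the noncommutative K\"ahler structures of \cite{MMF3}. For the second part they assumed that the twisted Dirac operator $D_\F$ is diagonalisable, meaning that each twisted form is a finite sum of eigenvectors. Their main result \cite[Theorem 8.3]{OSV} says that, in total dimension $2n$, if $D_\F$ is diagonalisable and the curvature $i\nabla^2$ of $\F$ is the Lefschetz operator, then
\[
H^{(a,b)}(\F)=0 \qquad \text{for } a+b>n.
\]

Diagonalisability holds for covariant bundles over quantum homogeneous spaces, and later work has concentrated on that case. K\"ahler structures and positive line bundles for the irreducible quantum flag manifolds were found in \cite{Mat,DKOSS}. Closest to the present paper is the work of Das, \'O Buachalla and Somberg, who derived eigenvalue bounds from the Akizuki--Nakano identity \cite{DOS2}, and studied essential self-adjointness and the Fredholm property in the covariant setting \cite{DOS1}. Outside that setting the hypothesis is severe. It fails for the smooth forms on every compact K\"ahler manifold of positive dimension, because a rapidly convergent series of eigenforms need not be a finite sum of them. For the same reason it fails over smooth noncommutative two-tori, where vanishing for the standard bundles is known by direct calculation \cite{PS}.

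Our aim is to decide how far the hypothesis can be removed. We first replace it by essential self-adjointness of $D_\F$, which we call \emph{completeness}, and apply the $L^2$-method of Andreotti--Vesentini and H\"ormander \cite{AV,Hor}. When forms act as bounded operators, completeness has an advantage that diagonalisability lacks: it passes from the trivial bundle to every bundle. We then construct counterexamples which settle, in each bidegree, whether vanishing holds with no hypothesis at all.

\bigskip

Here is an outline. In \S\ref{sec:prelim} we fix conventions. A \emph{K\"ahler space} will be a positive definite K\"ahler structure together with a state whose integral is closed. A bundle is \emph{positive} if $i\nabla^2=cL$ for some $c>0$; no condition on $D_\F$ is included. In \S\ref{sec:positivity} we define the weaker notions of Nakano and dual Nakano positivity, for which the curvature need not be scalar. In \S\ref{sec:complete} we study completeness.

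In \S\ref{sec:Kodaira} we prove the vanishing theorem for the $L^2$-cohomology groups $H^{(a,b)}_{(2)}(\F)$ (Theorem \ref{thm:Kodaira} in the text). It implies \cite[Theorem 8.3]{OSV}.

\begin{theorem}[Kodaira vanishing]\label{thm:A}
Let $\F$ be a positive vector bundle over a K\"ahler space, with $D_\F$ essentially self-adjoint, and let $a+b>n$. Then $H^{(a,b)}_{(2)}(\F)=0$. More precisely, every square integrable $\adel$-closed $(a,b)$-form $\alpha$ can be written as
\[
\alpha=\adel u, \qquad \|u\|^2\le \frac{\|\alpha\|^2}{c\,(a+b-n)}.
\]
Moreover, $H^{(a,b)}(\F)=0$ if and only if the exact forms are norm closed in $\Om^{(a,b)}\otimes_M\F$. The same holds for Nakano positive bundles when $a=n$, and for dual Nakano positive bundles when $b=n$.
\end{theorem}

Over three classes of spaces the curvature condition alone is enough (Theorem \ref{thm:unconditional} in the text; the terms are defined in \S\ref{sec:complete}).

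\begin{theorem}\label{thm:B}
The hypothesis on $D_\F$ in Theorem \ref{thm:A} can be omitted if the K\"ahler space is
\begin{enumerate}
\item a quantum homogeneous K\"ahler space, whether or not $\F$ is covariant;
\item bounded and derivation-based of finite type;
\item smooth.
\end{enumerate}
In the third case $H^{(a,b)}(\F)$ itself vanishes.
\end{theorem}

Compact K\"ahler manifolds and smooth noncommutative tori belong to the third class. Thus the classical theorems of Kodaira--Akizuki--Nakano and of Nakano become special cases.

Finally, in \S\ref{sec:counter} we show that \cite[Theorem 8.3]{OSV} becomes false if diagonalisability is simply deleted, and find the exact range in which completion repairs it.

\begin{theorem}\label{thm:C}
Let $a,b\le n$ and $a+b>n$.
\begin{enumerate}
\item There is a positive line bundle $\F$ over the real coordinate algebra of $(\bC P^1)^n$, with its covariant K\"ahler structure, such that $H^{(a,b)}(\F)\ne0$.
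\item If $b=n$, then $H^{(a,b)}_{(2)}(\F)=0$ for every positive bundle over every K\"ahler space of total dimension $2n$.
\item If $b<n$, there is a positive line bundle $\F$ over a commutative bounded K\"ahler space of total dimension $2n$ for which $H^{(a,b)}_{(2)}(\F)$ is infinite-dimensional, even though the minimal and maximal extensions of $\adel_\F$ coincide.
\end{enumerate}
\end{theorem}

An approximation lemma needed for the last statement is proved in Appendix \ref{app}. We do not claim that completeness is necessary for the cohomology of an individual bundle to vanish.

\section{Preliminaries}\label{sec:prelim}

This section collects what we use from \cite{MMF3,OSV}. No covariance is assumed unless it is mentioned. Inner products are linear in the first variable.

\subsection{K\"ahler spaces}

Let $M$ be a unital $*$-algebra, and $(\Om^\bullet,\exd)$ a differential $*$-calculus over $M$ of total dimension $2n$, with a complex structure $(\Om^{(\bullet,\bullet)},\del,\adel)$. In particular $\Om^\bullet$ is generated by $M$ and $\exd M$, and $(\omega\wedge\nu)^*=(-1)^{|\omega||\nu|}\nu^*\wedge\omega^*$. A \emph{K\"ahler form} is a closed central real $(1,1)$-form $\kappa$ such that, for $L=\kappa\wedge-$, the maps $L^{n-k}\colon\Om^k\to\Om^{2n-k}$, $0\le k<n$, are bijective.

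For $k=p+q\le n$, let $P^{(p,q)}$ be the kernel of $L^{n-k+1}$ on $\Om^{(p,q)}$. Then $\Om^\bullet$ is the direct sum of the spaces $L^jP^{(p,q)}$, $0\le j\le n-k$. The Hodge map and the dual Lefschetz operator are the $M$-bimodule maps given, for $\gamma\in P^{(p,q)}$, by
\begin{align}
\ast_H L^j\gamma&=(-1)^{\frac{k(k+1)}2}\,i^{p-q}\frac{j!}{(n-j-k)!}L^{n-j-k}\gamma,\label{eq:Weil}\\
\Lambda L^j\gamma&=j(n-j-k+1)L^{j-1}\gamma.\label{eq:Lambda}
\end{align}
One has $[L,\Lambda]=k-n$ on $\Om^k$. The decomposition also shows that $\Om^{(a,b)}=0$ unless $0\le a,b\le n$, that $\Om^{(p,0)}=P^{(p,0)}$, and that $\Om^{(n,b)}=L^b\Om^{(n-b,0)}$.

Put $\vol=\ast_H|_{\Om^{2n}}$ and $g(\omega,\nu)=\vol(\omega\wedge\ast_H(\nu^*))$, where $\vol$ is zero in other degrees. The K\"ahler structure is \emph{positive definite} if, for $\omega\neq0$, the element $g(\omega,\omega)$ is a non-zero sum of elements $mm^*$. A \emph{state} $\mathbf f$ is a unital linear functional which is strictly positive on such sums. Its integral $\int=\mathbf f\circ\vol$ is \emph{closed} if $\int\exd\omega=0$ for all $\omega$.

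\begin{definition}
A \emph{K\"ahler space} is a positive definite K\"ahler structure together with a state whose integral is closed.
\end{definition}

\subsection{Hermitian holomorphic vector bundles}

Throughout, a \emph{bundle} is an Hermitian holomorphic vector bundle. This is a finitely generated projective left $M$-module $\F$ with a flat $(0,1)$-connection $\adel_\F$ and a pairing $h\colon\F\times\F\to M$. The pairing is left $M$-linear in the first variable and satisfies $h(f,f')^*=h(f',f)$, and $f'\mapsto h(-,f')$ is a bijection onto the dual module.

We write $\Om^\bullet_\F=\Om^\bullet\otimes_M\F$, and let $L,\Lambda,\ast_H$ act on the first factor. The cohomology of $(\Om^{(a,\bullet)}_\F,\adel_\F)$ is denoted $H^{(a,b)}(\F)$. Set
\[
\fh(\omega\otimes f,\nu\otimes f')=\omega\,h(f,f')\wedge\nu^*,\qquad \la\alpha,\beta\ra=\int\fh(\alpha,\ast_H\beta).
\]
As in the Hodge theory of \cite{OSV}, Hermitian structures are taken to be positive definite, so that $\la-,-\ra$ is an inner product. Distinct bidegrees are orthogonal, and
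\begin{equation}\label{eq:ip}
\la\omega\otimes f,\nu\otimes f'\ra=\la\omega\,h(f,f'),\nu\ra.
\end{equation}
Let $\nabla=\del_\F+\adel_\F$ be the Chern connection \cite{BM}. Its curvature $\nabla^2$ is a left $\Om^\bullet$-module map of bidegree $(1,1)$.

\begin{theorem}[{\cite[\S5, \S7]{OSV}}]
For a bundle $\F$ over a K\"ahler space, $\del_\F$ and $\adel_\F$ commute with $L$ and have adjoints $\del_\F^\dagger,\adel_\F^\dagger$ on $\Om^\bullet_\F$. The adjoint of $L$ is $\Lambda$, and
\begin{equation}\label{eq:Nakano}
[\Lambda,\del_\F]=i\adel_\F^\dagger,\qquad[\Lambda,\adel_\F]=-i\del_\F^\dagger .
\end{equation}
The Dirac operator $D_\F=\adel_\F+\adel_\F^\dagger$ satisfies
\begin{equation}\label{eq:AN}
D_\F^2=\del_\F\del_\F^\dagger+\del_\F^\dagger\del_\F+[i\nabla^2,\Lambda].
\end{equation}
\end{theorem}

These statements do not involve diagonalisability. For the trivial bundle $\F=M$ we drop the subscript.

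\section{Positivity of curvature}\label{sec:positivity}

In this section we isolate the curvature estimate that the vanishing theorem needs, and give algebraic conditions which imply it.

\begin{definition}\label{def:lambda}
Let $\lambda>0$. A bundle $\F$ is \emph{$\lambda$-positive in bidegree $(a,b)$} if $\la[i\nabla^2,\Lambda]\alpha,\alpha\ra\ge\lambda\|\alpha\|^2$ for all $\alpha\in\Om^{(a,b)}_\F$.
\end{definition}

By \eqref{eq:AN}, such a bundle satisfies
\begin{equation}\label{eq:estimate}
\lambda\|\alpha\|^2\le\|D_\F\alpha\|^2=\|\adel_\F\alpha\|^2+\|\adel_\F^\dagger\alpha\|^2,\qquad\alpha\in\Om^{(a,b)}_\F.
\end{equation}

\begin{definition}
Let $c>0$ and put $T=i\nabla^2-cL$. The bundle $\F$ is \emph{positive}, with constant $c$, if $T=0$. It is \emph{Nakano positive} if there are finitely many left $M$-module maps $\beta_j\colon\F\to\Om^{(1,0)}$ with
\[
\fh(Tf,f')=i\sum_j\beta_j(f)\wedge\beta_j(f')^*,\qquad f,f'\in\F.
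\]
It is \emph{dual Nakano positive} if the same holds with $-i$ in place of $i$, for maps $\beta_j\colon\F\to\Om^{(0,1)}$.
\end{definition}

On a compact K\"ahler manifold the last two conditions, for some $c$, are the usual ones. Indeed, one may subtract a small multiple of the metric from a positive definite curvature tensor and write the remainder as a finite sum of squares. The calculation below follows the pattern of Siu's treatment of the classical case \cite{Siu}.

\begin{proposition}\label{prop:curv}
Let $a+b>n$. Suppose that $\F$ is positive, or that $\F$ is Nakano positive and $a=n$, or that $\F$ is dual Nakano positive and $b=n$. Then $\F$ is $\lambda$-positive in bidegree $(a,b)$, with $\lambda=c(a+b-n)$.
\end{proposition}

\begin{proof}
On $\Om_\F^{(a,b)}$ we have $[i\nabla^2,\Lambda]=\lambda+[T,\Lambda]$, which settles the first case.

In the second case put $p=n-b$ and write $\alpha=L^b\gamma$, with $\gamma=\sum_k\omega_k\otimes f_k\in\Om^{(p,0)}_\F$. Then $T\alpha=0$ for degree reasons, and $\Lambda\alpha=bL^{b-1}\gamma$. Let $\gamma_j=\sum_k\omega_k\wedge\beta_j(f_k)\in\Om^{(p+1,0)}$. We have
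\[
\fh(T\gamma,\gamma)=\sum_{k,l}\omega_k\wedge\fh(Tf_k,f_l)\wedge\omega_l^*=i(-1)^p\sum_j\gamma_j\wedge\gamma_j^*.
\]
By \eqref{eq:Weil}, $\ast_H\alpha=(-i)^{p^2}b!\,\gamma$ and $(b-1)!\ast_H\gamma_j=(-i)^{(p+1)^2}L^{b-1}\gamma_j$. As $\kappa$ is central and real,
\begin{align*}
\la[T,\Lambda]\alpha,\alpha\ra&=b\cdot b!\;i^{p^2}\int\kappa^{b-1}\wedge\fh(T\gamma,\gamma)\\
&=b\cdot b!\sum_ji^{(p+1)^2}\int\kappa^{b-1}\wedge\gamma_j\wedge\gamma_j^*=(b!)^2\sum_j\|\gamma_j\|^2\ge0.
\end{align*}
In the third case write $\alpha=L^a\gamma$ with $\gamma\in\Om_\F^{(0,n-a)}$. The same calculation applies, with $a$ in place of $b$ and $-i$ in place of $i$.
\end{proof}

\section{Complete K\"ahler spaces}\label{sec:complete}

We now introduce completeness, show that it is inherited by all bundles, and verify it in three situations. Curvature plays no role in this section.

\subsection{Square integrable forms}

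Let $\cL_\F=\bigoplus\cL_\F^{(a,b)}$ be the Hilbert space completion of $\Om^\bullet_\F$. Denote the closures of $\adel_\F$, $\adel^\dagger_\F$ and $D_\F$ by $\adel_{\min}$, $\adel^\dagger_{\min}$ and $\ol D_\F$. Let $\adel_{\max}$ be the Hilbert space adjoint of $\adel_\F^\dagger$. It extends $\adel_{\min}$, and on a manifold it is the distributional $\adel$-operator. Each of $\adel_{\min},\adel_{\min}^\dagger,\adel_{\max}$ maps its domain into its kernel. We define $H^{(a,b)}_{(2)}(\F)$ to be the $(a,b)$-part of $\ker\adel_{\max}/\im\adel_{\max}$.

\begin{definition}
A bundle $\F$ is \emph{complete} if $D_\F$ is essentially self-adjoint on $\Om^\bullet_\F$. A K\"ahler space is \emph{complete} if its trivial bundle is. It is \emph{bounded} if each right multiplication $R_\nu\colon\omega\mapsto\omega\wedge\nu$ is a bounded operator on $\Om^\bullet$.
\end{definition}

If $D_\F$ is diagonalisable, then $D_\F\pm i$ map $\Om^\bullet_\F$ onto itself, so $\F$ is complete. The next lemma is standard in the theory of Hilbert complexes \cite{BL}.

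\begin{lemma}\label{lem:minmax}
If $\F$ is complete, then $\adel_{\min}=\adel_{\max}$.
\end{lemma}

\begin{proof}
Let $u\in\dom\adel_{\max}$ be orthogonal to $\Om^\bullet_\F$ in the graph inner product, and put $v=\adel_{\max}u$. For all $\phi\in\Om_\F^\bullet$ we have $\la\adel_\F\phi,v\ra=-\la\phi,u\ra$ and $\la\adel_\F^\dagger\phi,u\ra=\la\phi,v\ra$. These imply $\la\adel_\F\phi,u\ra=0=\la\adel_\F^\dagger\phi,v\ra$. Hence $D_\F^*u=v$ and $D_\F^*v=-u$. Since $D_\F^*$ is symmetric, $\|v\|^2=-\|u\|^2$, and so $u=0$.
\end{proof}

\subsection{Twisting by a bundle}

We compare $D_\F$ with $D$ by embedding $\F$ in a free module, as one does when twisting a spectral triple by a connection \cite{DS,BMS}. The argument applies here because, by \eqref{eq:Nakano},
\begin{equation}\label{eq:D}
D_\F=\adel_\F-i[\Lambda,\del_\F].
\end{equation}

Let $\cR$ be the algebra of operators on $\Om^\bullet$ generated by $\Lambda$, the sign $\epsilon(\omega)=(-1)^{|\omega|}\omega$, and all $R_\nu$. By \eqref{eq:Lambda}, the symmetric operator $L\Lambda=\Lambda^\dagger\Lambda$ is diagonalisable with finitely many eigenvalues, so $\Lambda$ is bounded. Over a bounded K\"ahler space, therefore, $\cR$ consists of bounded operators. We let $D$ act diagonally on $(\Om^\bullet)^N$.

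\begin{lemma}\label{lem:twist}
For every bundle $\F$ over a bounded K\"ahler space there are bounded maps $\iota\colon\Om^\bullet_\F\to(\Om^\bullet)^N$ and $\pi,\pi'\colon(\Om^\bullet)^N\to\Om^\bullet_\F$, and matrices $A,A',B$ over $\cR$, such that $\pi\iota=\id$, the map $\pi'$ is adjoint to $\iota$, and
\[
D_\F\pi=\pi(D+A),\qquad D_\F\pi'=\pi'D+\pi A',\qquad\iota D_\F=(D+B)\iota.
\]
\end{lemma}

\begin{proof}
Choose a dual basis for $\F$. Since $h$ is non-degenerate, it takes the form $f=\sum_{j=1}^Nh(f,f_j')f_j$. Define
\[
\iota(\omega\otimes f)=\big(\omega\,h(f,f'_j)\big)_j,\qquad\pi\big((\omega_j)_j\big)=\sum_j\omega_j\otimes f_j,\qquad\pi'\big((\omega_j)_j\big)=\sum_j\omega_j\otimes f'_j.
\]
Then $\pi\iota=\id$. By \eqref{eq:ip}, $\pi$ and $\pi'$ are bounded and $\pi'$ is adjoint to $\iota$, so $\iota$ is bounded too.

Writing $\adel_\F f_j=\sum_k\theta_{jk}\otimes f_k$, we get
\[
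\adel_\F(\omega\otimes f_j)=\adel\omega\otimes f_j+\sum_kR_{\theta_{jk}}\epsilon(\omega)\otimes f_k,
\]
and similarly for $\del_\F$. As $\Lambda$ commutes with $\pi$, equation \eqref{eq:D} gives the first identity.

For $m\in M$ we have $[\Lambda,R_m]=0$, $[\del,R_m]=R_{\del m}\epsilon$ and $[\adel,R_m]=R_{\adel m}\epsilon$. Hence $[D,R_m]\in\cR$. The maps $P=\iota\pi$ and $P'=\iota\pi'$ are matrices of such operators $R_m$. Since $\pi'=\pi P'$, the second identity holds with $A'=[D,P']+AP'$. Since $\iota D_\F=\iota D_\F\pi\iota=P(D+A)\iota$ and $P\iota=\iota$, the third holds with $B=[P,D]+PA$.
\end{proof}

We use the same letters for the continuous extensions of these maps.

\begin{proposition}\label{prop:inherit}
Every bundle over a bounded complete K\"ahler space is complete.
\end{proposition}

\begin{proof}
Let $u\in\dom D_\F^*$. For $\omega\in(\Om^\bullet)^N$,
\[
\la D\omega,\iota u\ra=\la\pi'D\omega,u\ra=\la\pi'\omega,D_\F^*u\ra-\la\pi A'\omega,u\ra,
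\]
which is bounded in $\omega$. So $\iota u\in\dom D^*=\dom\ol D$. Choose $\omega_k\in(\Om^\bullet)^N$ converging to $\iota u$ in the graph norm. Then $\pi\omega_k\to u$, and $D_\F\pi\omega_k=\pi(D+A)\omega_k$ converges. Thus $u\in\dom\ol D_\F$.
\end{proof}

\subsection{Calculi of finite type}

For the following calculi, completeness is a consequence of finite generation.

\begin{definition}\label{def:finitetype}
A calculus is \emph{derivation-based of finite type} if $M$ is generated as an algebra by finitely many elements $x_k$, and there are finitely many $e_j\in\Om^1$ and linear maps $X_j\colon M\to M$ with
\[
\exd m=\sum_jX_j(m)e_j,\qquad X_j(mm')=mX_j(m')+X_j(m)\sigma_j(m').
\]
Here $\sigma_j$ is an automorphism of $M$ which multiplies each $x_k$ by a scalar of modulus one.
\end{definition}

For instance, suppose that $M$ is commutative and finitely generated, and that $\Om^1$ is a symmetric bimodule which is projective. Then a dual basis of $\Om^1$ gives such data, with $\sigma_j=\id$. The phases allow for generators that commute with forms only up to a phase.

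\begin{proposition}\label{prop:finitetype}
A bounded K\"ahler space whose calculus is derivation-based of finite type is complete.
\end{proposition}

\begin{proof}
A symmetric operator with a dense set of analytic vectors is essentially self-adjoint \cite{Nel}. We show by the method of majorants that every form is an analytic vector for $D$.

Let $\omega_1,\dots,\omega_N$ be the products of at most $2n$ of the $e_j$, including the empty product. Since $\Om^{k}=\sum_j\Om^{k-1}\wedge e_j$, they generate $\Om^\bullet$ as a left module. By \eqref{eq:D},
\begin{equation}\label{eq:Leibniz}
D(m\omega)=mD\omega+\sum_jX_j(m)S_j\omega,\qquad S_j=\big(e_j^{(0,1)}\wedge-\big)-i\big[\Lambda,e_j^{(1,0)}\wedge-\big].
\end{equation}
Let $K_l$ be the absolutely convex hull of the forms $w\omega_r$, where $w$ is a word of length at most $l$ in the $x_k$. Every form is a multiple of an element of some $K_l$. As $w\omega_r$ is obtained from $1$ by successive right multiplications, there is $\rho\ge1$ with $\|\omega\|\le\rho^{l+1}$ for all $l$ and all $\omega\in K_l$.

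If $w$ has length $l$, then $X_j(w)$ is a sum of $l$ terms. Each is obtained from $w$ by replacing one letter $x_k$ with $X_j(x_k)$ and multiplying by a phase. Fix expressions in terms of words for the finitely many elements $X_j(x_k)$, $D\omega_r$ and $S_j\omega_r$. Then \eqref{eq:Leibniz} yields constants $C$ and $d$, independent of $l$, with $DK_l\subseteq C(l+1)K_{l+d}$. Hence, for $\omega\in K_l$,
\[
\|D^k\omega\|\le C^k\rho^{l+dk+1}\prod_{j=0}^{k-1}(l+1+dj)\le\rho^{l+1}\big(C\rho^d(l+1+d)\big)^k\,k!,
\]
so $\omega$ is analytic.
\end{proof}

\subsection{Smooth K\"ahler spaces}

For a complete K\"ahler space and $s\ge0$, let $W^s$ be the domain of $(1+\ol D{}^2)^{s/2}$, with the norm $\|\omega\|_s=\|(1+\ol D{}^2)^{s/2}\omega\|$.

\begin{definition}
A K\"ahler space is \emph{smooth} if it is bounded and complete, $\Om^\bullet=\bigcap_sW^s$, and $R_m$ is bounded for the norm $\|\cdot\|_k$, for all $m\in M$ and $k\in\mathbb N$.
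\end{definition}

\begin{example}
The smooth forms on a compact K\"ahler manifold give a smooth K\"ahler space, since by elliptic regularity the $W^s$ are the usual Sobolev spaces. So do the forms $C^\infty(\bT^{2n}_\theta)\otimes\bigwedge\bC^{2n}$ on a noncommutative torus, with a constant positive K\"ahler form and the canonical trace. There $D^2$ is a flat Laplacian acting on the coefficients, $\bigcap_sW^s$ consists of the rapidly decreasing Fourier series, and the bounds on $R_m$ follow from the Leibniz rule.
\end{example}

The definition mentions only the untwisted complex, but it gives regularity for every bundle. For noncommutative two-tori, Sobolev spaces were used in this way by Polishchuk \cite{Pol}.

\begin{proposition}\label{prop:regular}
Let $\F$ be a bundle over a smooth K\"ahler space. If $u\in\dom\ol D_\F$ and $\ol D_\F u\in\Om_\F^\bullet$, then $u\in\Om^\bullet_\F$.
\end{proposition}

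\begin{proof}
We claim that each $S\in\cR$ extends to a bounded map $W^{s+\delta}\to W^s$, for all $s\ge0$ and $\delta>0$. Operators with this property form an algebra, so we may assume that $S$ is one of $\epsilon$, $\Lambda$, $R_m$ and $R_{\exd m}$.

By \eqref{eq:AN}, in the untwisted case $D^2=\del\del^\dagger+\del^\dagger\del$. Thus $\exd$ commutes with $D^2$ and $\|\exd\omega\|\le2\|D\omega\|$, whence $\|\exd\omega\|_{2k}\le2\|\omega\|_{2k+1}$. The sign $\epsilon$ commutes with $D^2$. So does $\Lambda$, since \eqref{eq:Nakano} gives $[\Lambda,D^2]=-i(\del^\dagger\adel^\dagger+\adel^\dagger\del^\dagger)=0$. Finally, $R_{\exd m}=[\exd,R_m]\epsilon$. In all four cases, then, $S$ is bounded as a map $W^0\to W^0$, and as a map $W^{2k+1}\to W^{2k}$ for every $k$. By complex interpolation it is bounded as a map $W^{s+s/(2k)}\to W^s$ whenever $s\le2k$. Taking $k$ large proves the claim.

By Lemma \ref{lem:twist}, $\iota u\in(W^1)^N$ and $\ol D\iota u=\iota\ol D_\F u-B\iota u$. If $\iota u\in(W^s)^N$ with $s\ge1$, the right-hand side lies in $(W^{s-1/2})^N$, and so $\iota u\in(W^{s+1/2})^N$. By induction $\iota u\in(\Om^\bullet)^N$, and $u=\pi\iota u\in\Om^\bullet_\F$.
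\end{proof}

\subsection{The quantum homogeneous space case}

We follow the conventions of \cite[Appendix C]{OSV}. Thus $M\subseteq G$ is the space of coinvariants for a surjection $G\to H$ of compact quantum group algebras. The calculus is covariant, of finite rank, and satisfies $\Om^\bullet M^+\subseteq M^+\Om^\bullet$, where $M^+$ is the kernel of the counit $\varepsilon$ on $M$. A \emph{quantum homogeneous K\"ahler space} is a K\"ahler space of this kind whose K\"ahler structure is covariant and whose state is the Haar state $\mathbf h$. Up to a change of conventions, the following is due to \cite{DOS1}. We include a proof in ours.

\begin{proposition}\label{prop:QHS}
A quantum homogeneous K\"ahler space is bounded and complete.
\end{proposition}

\begin{proof}
The untwisted operator $D$ is diagonalisable by \cite[\S6.3]{OSV}, which gives completeness.

Let $V$ be the finite-dimensional algebra $\Om^\bullet/M^+\Om^\bullet$. The unit $\omega\mapsto\omega_{(-1)}\otimes[\omega_{(0)}]$ of Takeuchi's equivalence embeds $\Om^\bullet$ as a subalgebra of $G\otimes V$. The form $\varepsilon\circ g$ descends to an $H$-invariant positive semi-definite form $(-,-)$ on $V$, and covariance gives
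\[
\la\omega,\nu\ra=\mathbf h\big(\omega_{(-1)}\nu_{(-1)}^*\big)\,\big([\omega_{(0)}],[\nu_{(0)}]\big).
\]
The radical of $(-,-)$ is an $H$-subcomodule. Under the equivalence it corresponds to a module of forms of norm zero, so it vanishes. It therefore suffices to show that right multiplications on $G$ are bounded for the norm $\mathbf h(xx^*)^{1/2}$. This holds because $G$ is spanned by the entries of unitary matrices $(u_{jk})$, and $\sum_k\mathbf h(xu_{jk}u_{jk}^*x^*)=\mathbf h(xx^*)$.
\end{proof}

\section{The Kodaira vanishing theorem}\label{sec:Kodaira}

We now prove the vanishing results under the general condition of Definition \ref{def:lambda}. The versions stated in the introduction follow by Proposition \ref{prop:curv}.

\subsection{Complete bundles}

\begin{theorem}[Kodaira vanishing]\label{thm:Kodaira}
Let $\F$ be a complete bundle over a K\"ahler space, $\lambda$-positive in bidegree $(a,b)$.
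\begin{enumerate}
\item For each $\alpha\in\cL_\F^{(a,b)}$ with $\adel_{\max}\alpha=0$, there is $u\in\dom\ol D_\F$ of bidegree $(a,b-1)$ with
\[
\adel_{\min}u=\ol D_\F u=\alpha,\qquad\|u\|^2\le\lambda^{-1}\|\alpha\|^2.
\]
In particular, $H^{(a,b)}_{(2)}(\F)=0$.
\item $H^{(a,b)}(\F)=0$ if and only if $\adel_\F\big(\Om_\F^{(a,b-1)}\big)$ is norm closed in $\Om^{(a,b)}_\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cD=\dom\ol D_\F$ and $Q(\phi,\psi)=\la\ol D_\F\phi,\ol D_\F\psi\ra$. Since $D_\F^2$ preserves bidegrees, forms of different bidegrees are $Q$-orthogonal. Taking limits in the graph norm, we see that $\cD$ is the $Q$-orthogonal sum of its bihomogeneous parts, and that $\ol D_\F=\adel_{\min}+\adel_{\min}^\dagger$ on $\cD$. By \eqref{eq:estimate} we also have $Q(\phi,\phi)\ge\lambda\|\phi\|^2$ on $\cD^{(a,b)}$. Hence $\cD^{(a,b)}$ is a Hilbert space for $Q$.

The Riesz theorem gives $w\in\cD^{(a,b)}$ such that $Q(\phi,w)=\la\phi,\alpha\ra$ for all $\phi\in\cD^{(a,b)}$, and hence for all $\phi\in\cD$. By completeness, $\ol D_\F w\in\dom D_\F^*=\cD$ and $\ol D_\F\ol D_\F w=\alpha$. So the two bihomogeneous components $u=\adel^\dagger_{\min}w$ and $v=\adel_{\min}w$ of $\ol D_\F w$ lie in $\cD$, and
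\[
\alpha=\adel_{\min}u+\adel^\dagger_{\min}v.
\]
The last term lies in the closure of $\im\adel_\F^\dagger$. Being equal to $\alpha-\adel_{\min}u$, it also lies in $\ker\adel_{\max}=(\im\adel_\F^\dagger)^\perp$. It is therefore zero. As $\adel_{\min}^\dagger u=0$, we get $\alpha=\adel_{\min}u=\ol D_\F u$.

From $\lambda\|w\|^2\le Q(w,w)=\la w,\alpha\ra$ we obtain $\|w\|\le\lambda^{-1}\|\alpha\|$. Then $\|u\|^2\le Q(w,w)\le\lambda^{-1}\|\alpha\|^2$, which proves (1).

The kernel of $\adel_\F$ is norm closed in $\Om^{(a,b)}_\F$, being the orthogonal complement of $\im\adel_\F^\dagger$ there. By (1) and the definition of $\adel_{\min}$, the exact forms are dense in this kernel. This proves (2).
\end{proof}

\begin{remark}
If $D_\F$ is diagonalisable, then $\F$ is complete, and the exact forms are an orthogonal summand of $\Om_\F^\bullet$ by \cite[Theorem 6.4]{OSV}. They are thus norm closed, and we recover \cite[Theorem 8.3]{OSV}.
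\end{remark}

\begin{remark}
The constant cannot be improved in general. Let $\F$ be positive and let $\gamma\in\Om_\F^{(n-b,0)}$ be non-zero with $\adel_\F\gamma=0$. Such forms exist for the line bundle $\mathcal O(2,\dots,2)$ on $(\bC P^1)^n$. The form $\alpha=L^b\gamma$ is killed by $\adel_\F$, by $\del_\F$, and by $\del_\F^\dagger=i[\Lambda,\adel_\F]$. So $\|\adel_\F^\dagger\alpha\|^2=cb\|\alpha\|^2$ by \eqref{eq:AN}. Any solution of $\adel_{\max}u=\alpha$ satisfies $\|\alpha\|^2=\la u,\adel_\F^\dagger\alpha\ra$, and hence $\|u\|^2\ge\|\alpha\|^2/(cb)$.
\end{remark}

\subsection{Vanishing from curvature alone}

\begin{theorem}\label{thm:unconditional}
Let $\F$ be any bundle which is $\lambda$-positive in bidegree $(a,b)$.
\begin{enumerate}
\item If the K\"ahler space is bounded and complete, the conclusions of Theorem \ref{thm:Kodaira} hold. This applies to all quantum homogeneous K\"ahler spaces, and to all bounded K\"ahler spaces that are derivation-based of finite type.
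\item If the K\"ahler space is smooth, then moreover $H^{(a,b)}(\F)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{prop:inherit}, \ref{prop:finitetype} and \ref{prop:QHS}. For (2), let $\alpha\in\Om_\F^{(a,b)}$ be closed. The solution $u$ of Theorem \ref{thm:Kodaira} satisfies $\ol D_\F u=\alpha$, so it lies in $\Om_\F^\bullet$ by Proposition \ref{prop:regular}.
\end{proof}

In top anti-holomorphic degree, nothing is required of the K\"ahler space either. The following result gives Theorem \ref{thm:C}(2).

\begin{proposition}
Let $\F$ be a bundle over an arbitrary K\"ahler space, $\lambda$-positive in bidegree $(a,n)$. Every $\alpha\in\cL^{(a,n)}_\F$ equals $\adel_{\max}u$ for some $u$ with $\|u\|^2\le\lambda^{-1}\|\alpha\|^2$. In particular, $H^{(a,n)}_{(2)}(\F)=0$.
\end{proposition}

\begin{proof}
For $\phi\in\Om_\F^{(a,n)}$ we have $\adel_\F\phi=0$, so \eqref{eq:estimate} reads $\lambda\|\phi\|^2\le\|\adel_\F^\dagger\phi\|^2$. The functional $\adel_\F^\dagger\phi\mapsto\la\phi,\alpha\ra$ is therefore well defined, of norm at most $\lambda^{-1/2}\|\alpha\|$. Let $u$ be the vector in the closure of its domain that represents it.
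\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section we prove parts (1) and (3) of Theorem \ref{thm:C}. Both constructions start from $X=(\bC P^1)^n$ and the line bundle $E=\mathcal O(2,\dots,2)$ with an invariant metric. We take $\kappa$ to be $i$ times the curvature form of $E$, and normalise the volume of $X$ to be one when defining states.

\subsection{The uncompleted cohomology}

The $SU(2)^n$-finite forms on $X$ constitute a commutative quantum homogeneous K\"ahler space, over the algebra of polynomial functions on $(S^2)^n$. Every bundle over it is complete. Even so, the uncompleted groups need not vanish.

\begin{theorem}
For each $0\le b\le n$ there is a positive line bundle $\F$ over this K\"ahler space with $H^{(a,b)}(\F)\ne0$ for all $0\le a\le n$.
\end{theorem}

\begin{proof}
First let $n=1$. Let $z$ be the affine coordinate and $t=(1-|z|^2)/(1+|z|^2)\in M$ the height function. Let $\E$ be the bundle of $SU(2)$-finite sections of $E$. Let $\E'$ be the same Hermitian module with the holomorphic structure $\adel_\E+it\,\adel t$. Its Chern connection is $\nabla+it\,\exd t$, which has the same curvature as $\nabla$. So both $\E$ and $\E'$ are positive.

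For $a\in\{0,1\}$, the line bundle of $E$-valued $(a,0)$-forms is $\mathcal O(2-2a)$. It has a non-zero holomorphic section $s$ which is a weight vector for the circle of rotations fixing $t$. In particular $H^{(a,0)}(\E)\ne0$.

Suppose that the closed form $\adel t\wedge s$ equals $\adel_{\E'}u$. The rotations commute with $\adel_{\E'}$, so we may assume that $u$ has the same weight as $s$. Then $u/s$ is a rotation invariant rational function of $z$ and $\ol z$. It is therefore a rational function $r(t)$, and it satisfies
\[
r'+itr=1.
\]
A pole of $r$ would give a pole on the left-hand side, so $r$ is a polynomial. But then the left-hand side is zero or has positive degree. This contradiction shows that $H^{(a,1)}(\E')\ne0$.

For general $n$, let $\F$ be the exterior tensor product of $b$ copies of $\E'$ and $n-b$ copies of $\E$. It is positive, and its twisted complex is the tensor product of those of the factors. The K\"unneth formula finishes the proof.
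\end{proof}

\subsection{The square integrable cohomology}

Fix $0<b<n$. We enlarge $C^\infty(X)$ by the sections of a flat line bundle which branches along a real submanifold of codimension two. For $n=2$ this submanifold is totally real. Line bundles on the complement of a totally real surface are a known source of counterexamples to Hartogs-type extension, see \cite{Chen}.

On $(\bC^*)^n\subseteq X$ write $z_j=e^{\zeta_j}$ and $\zeta_j=y_j+i\theta_j$, so that $(\bC^*)^n=\bR^n\times\bT^n$. Split $y=(y',y'')\in\bR^b\times\bR^{n-b}$, and put
\[
p(y)=(|y'|^2-1)+i(|y''|^2-1),\qquad Z=p^{-1}(0)=S^{b-1}\times S^{n-b-1}.
\]
Let $\ell$ be the flat Euclidean line bundle on $\bR^n\setminus Z$ associated with the double cover $w^2=p(y)$. Since $0$ is a regular value of $p$, its monodromy around $Z$ is $-1$.

The boundary of $K=\{|y'|\le1,\ |y''|\le1\}$ is the union of
\[
C_1=\{|y'|=1,\ |y''|\le1\}\quad\text{and}\quad C_2=\{|y'|\le1,\ |y''|=1\}.
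\]
The branches $-\frac\pi2<\arg p<\frac{3\pi}2$ and $-\pi<\arg p<\pi$ give flat unit sections $e_1$ and $e_2$ of $\ell$, over the complements of $C_1$ and $C_2$ respectively. The two branches differ exactly when $p$ lies in the open third quadrant. Thus
\begin{equation}\label{eq:sign}
e_1=e_2\ \text{ outside }K,\qquad e_1=-e_2\ \text{ in the interior of }K.
\end{equation}

\begin{lemma}\label{lem:eta}
There are closed, compactly supported, smooth $\ell$-valued forms $\eta_1,\eta_2$ on $\bR^n\setminus Z$, of degrees $b$ and $n-b$, with $\int_{\bR^n}\eta_1\wedge\eta_2\ne0$.
\end{lemma}

\begin{proof}
Choose $b$-forms $\phi_1,\psi_1$ on $\bR^b$ of integral one, compactly supported in $\{|y'|<1\}$ and $\{|y'|>1\}$ respectively. Then $\phi_1-\psi_1=\exd\mu_1$ for a compactly supported form $\mu_1$ on $\bR^b$. Let $\chi_1\in C_c^\infty(\bR^{n-b})$ equal $1$ for $|y''|\le2$. The form $\xi_1=\exd(\chi_1\mu_1)$ has compact support, vanishes near $C_1$, and equals $\phi_1$ on $K$. Exchanging $y'$ and $y''$, we obtain in the same way an exact $(n-b)$-form $\xi_2$ which vanishes near $C_2$ and equals a bump form $\phi_2(y'')$ on $K$.

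Put $\eta_j=\xi_je_j$. By \eqref{eq:sign} and Stokes' theorem,
\[
\int_{\bR^n}\eta_1\wedge\eta_2=\int_{\bR^n}\xi_1\wedge\xi_2-2\int_K\phi_1\wedge\phi_2=-2.\qedhere
\]
\end{proof}

Let $U=X\setminus(Z\times\bT^n)$. Pull $\ell$ back to $(\bR^n\setminus Z)\times\bT^n$, and extend it to $U$ using the trivialisation $e_1$ outside $K\times\bT^n$. Writing $A^\bullet$ for smooth complex forms and $A_c^\bullet$ for those of compact support, define
\[
M=C^\infty(X)\oplus C_c^\infty(U;\ell),\qquad\Om^\bullet=A^\bullet(X)\oplus A^\bullet_c(U;\ell).
\]
The product is the wedge product combined with the pairing $\ell\otimes\ell\to\bR$. A product of two elements of the second summand is extended by zero to $X$. The differential, the bigrading and the involution are the usual ones. Let $\mathbf f(m_0+m_1)$ be the mean of $m_0$ over $X$.

\begin{lemma}
With the form $\kappa$ and the functional $\mathbf f$, this is a commutative bounded K\"ahler space, and $\F=M\otimes_{C^\infty(X)}C^\infty(X;E)$ is a positive line bundle over it. The twisted complex is the orthogonal sum
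\begin{equation}\label{eq:split}
\Om^\bullet_\F=A^\bullet(X;E)\oplus A^\bullet_c(U;E\otimes\ell),
\end{equation}
each summand carrying its usual $\adel$-operator and $L^2$-norm.
\end{lemma}

\begin{proof}
By a partition of unity, choose finitely many homogeneous $\omega_j\in A^\bullet(X)$ which form a Parseval frame at each point. Every $\omega\in\Om^\bullet$ then satisfies $\omega=\sum_jm_j\omega_j$ and $g(\omega,\omega)=\sum_jm_jm_j^*$, where $m_j=g(\omega,\omega_j)\in M$. The first formula shows that $M$ generates $\Om^\bullet$ as a dg algebra, and the second gives positive definiteness. The Lefschetz isomorphisms hold pointwise.

For $m=m_0+m_1$, the number $\mathbf f(mm^*)$ is the mean of $|m_0|^2+|m_1|^2$, so $\mathbf f$ is a state. Its integral is closed by Stokes' theorem on $X$. Every form is pointwise bounded, so the K\"ahler space is bounded. Finally, the Hermitian structure and Chern connection of $\F$ are obtained from those of $E$ by extension of scalars. This gives positivity and \eqref{eq:split}.
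\end{proof}

\begin{theorem}\label{thm:L2counter}
For this bundle $\adel_{\min}=\adel_{\max}$. For each $0\le a\le n$, there are infinitely many closed forms in $\Om^{(a,b)}_\F$ which are linearly independent modulo the closure of $\im\adel_{\max}$. In particular, $H^{(a,b)}(\F)$ and $H^{(a,b)}_{(2)}(\F)$ are infinite-dimensional.
\end{theorem}

\begin{proof}
For an $\ell$-valued form $\eta=\sum_I\eta_I(y)\,\exd y_I$, put $\widehat\eta=\sum_I\eta_I(y)\,\exd\ol\zeta_I$. Then
\begin{equation}\label{eq:hat}
\adel\,\widehat\eta=\tfrac12\widehat{\exd\eta}.
\end{equation}
Let $s$ be a nowhere vanishing holomorphic section of $E$ over $(\bC^*)^n$. For $k\in\bZ^n$ define
\begin{align*}
\alpha_k&=z^k\,\exd\zeta_1\wedge\dots\wedge\exd\zeta_a\wedge\widehat\eta_1\otimes s,\\
\beta_k&=z^{-k}\,\exd\zeta_{a+1}\wedge\dots\wedge\exd\zeta_n\wedge\widehat\eta_2\otimes s^{-1}.
\end{align*}
These are $\adel$-closed smooth forms with compact support in $U$, taking values in $E\otimes\ell$ and $E^{-1}\otimes\ell$ respectively. In particular $\alpha_k\in\Om_\F^{(a,b)}$. Integrating first over $\bT^n$ and then using Lemma \ref{lem:eta}, we find that $\int_U\alpha_k\wedge\beta_l$ is non-zero if and only if $k=l$.

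The functional $u\mapsto\int_Uu\wedge\beta_l$, applied to the second component in \eqref{eq:split}, is continuous on $\cL_\F$. It vanishes on $\im\adel_{\max}$, because $\beta_l$ is a closed test form. Hence the $\alpha_k$ are linearly independent modulo the closure of this image.

It remains to prove that each $u\in\dom\adel_{\max}$ lies in $\dom\adel_{\min}$. For the first summand of \eqref{eq:split}, and for forms in the second summand which vanish near $Z\times\bT^n$, this follows by mollification in charts. After multiplying by a cut-off function, we may therefore assume that $u$ belongs to the second summand and is supported over a bounded subset of $\bR^n$.

Over such a set the given metrics are equivalent to the flat ones for which the $\exd\zeta_j$ are orthonormal and $|s|=1$, so we may use the latter. The Fourier series of $u$ in $\theta$ then converges in the graph norm. Moreover $\adel$ does not mix the coefficients of the different $\exd\zeta_J$. This reduces us to $u=z^k\,\exd\zeta_J\wedge\widehat\eta\otimes s$, where $\eta$ has bounded support and, by \eqref{eq:hat}, both $\eta$ and $\exd\eta$ are square integrable. Lemma \ref{lem:Stokes} now provides the required approximation.
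\end{proof}

\begin{remark}
The example shows that completeness in Theorem \ref{thm:Kodaira} cannot be weakened to its consequence $\adel_{\min}=\adel_{\max}$ from Lemma \ref{lem:minmax}. Its calculus satisfies $\exd m=\sum_jX_j(m)\omega_j$ for finitely many vector fields $X_j$ and $1$-forms $\omega_j$ on $X$. Hence finite generation of $M$ cannot be dropped from Proposition \ref{prop:finitetype}. We do not know whether the conclusion of Theorem \ref{thm:Kodaira} holds over every bounded K\"ahler space with $M$ finitely generated.
\end{remark}

\appendix

\section{Approximation near the branching locus}\label{app}

We keep the notation $Z$ and $\ell$ of \S\ref{sec:counter}. The proof below is the familiar logarithmic cut-off argument in codimension two, carried out on the double cover.

\begin{lemma}\label{lem:Stokes}
Let $\eta$ be an $\ell$-valued form on $\bR^n\setminus Z$ with bounded support, such that $\eta$ and its distributional differential are square integrable. Then $\eta$ is a limit, in the graph norm of $\exd$, of forms in $A^\bullet_c(\bR^n\setminus Z;\ell)$ supported in a fixed bounded set.
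\end{lemma}

\begin{proof}
Away from $Z$ this is mollification. By a partition of unity we may thus assume that $\eta$ is supported in a chart in which $Z$ is $\{0\}\times\bR^{n-2}\subseteq\bC\times\bR^{n-2}$. Let $Y=\bC^*\times\bR^{n-2}$. The map $(re^{i\vartheta},x)\mapsto(re^{2i\vartheta},x)$ is a double covering $Y\to Y$ whose differential is uniformly bounded, with uniformly bounded inverse. It identifies $\ell$-valued forms with the ordinary forms that are odd under the deck transformation, and the graph norms are equivalent. We can take odd parts of approximating forms and multiply them by a fixed cut-off function. So it suffices to approximate an ordinary form $\eta$ on $Y$, with bounded support and with $\eta,\exd\eta$ square integrable, by elements of $A_c^\bullet(Y)$.

Choose smooth functions $0\le\rho_j\le1$ on $\bC$ which vanish near $0$, equal $1$ for $r\ge1/j$, and satisfy $\int_\bC|\exd\rho_j|^2\to0$. They are obtained by smoothing the function which interpolates linearly in $\log r$ between $r=j^{-2}$ and $r=j^{-1}$. For $\tau\in A_c^\bullet(\bC\times\bR^{n-2})$, the forms $\rho_j\tau\in A_c^\bullet(Y)$ converge to $\tau$ in the graph norm of $\exd$.

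Testing $\eta$ against $\rho_j\tau$ and passing to the limit shows that $\exd\eta$ is also the distributional differential of $\eta$ on all of $\bC\times\bR^{n-2}$. By mollification, $\eta$ is a graph limit of smooth compactly supported forms $\tau$. It is therefore a graph limit of forms $\rho_j\tau$.
\end{proof}

\end{document}
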